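# Resonances of high order in one-dimensional Kronig-Penney models with binary correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kronig-Penney and tight-binding chains assembled at random from blocks of $N$ sites, with only two fixed site strengths. Near a resonance the inverse localization length vanishes as $(E-E_0)^{2m}$. The random dimer has $m=1$, and known constructions of arbitrary order $m$ use blocks exponentially long in $m$. We prove that for any two strengths, blocks of length $O(m^3\log m)$ give order at least $m$, with an entropy per site that stays bounded below. In arithmetic cases length $O(m^2\log m)$ suffices. Conversely, $m=O(\sqrt N)$ for almost all strengths. For all strengths $m=O(\sqrt\tau)$, where $\tau$ is the dwell time in a block, and this bound is sharp up to a factor $\sqrt{\log\tau}$. Consequences for the conductance and for wave packet spreading are derived.

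## 1. Introduction

Short-range correlations can make a disordered chain transparent at isolated energies, as in the random dimer model [1] and its Kronig-Penney version [2]. Kottos, Tsironis and Izrailev [3] described these resonances as bounded trajectories of a Hamiltonian map. They located them for blocks of $N$ equal scatterers, and found for dimers that the Lyapunov exponent vanishes quadratically. Jitomirskaya, Schulz-Baldes and Stolz [4] proved the quadratic law for generic resonances of lattice polymer models. They also defined resonances of order $m$, at which the law becomes $(E-E_0)^{2m}$.

Order two is obtained by merging the resonances of a tuned trimer [5]. Every order can be reached by the Thue-Morse recursion of random multipolar driving [6]. The closest result known to us is that of Zhao and Li [7], who apply this recursion to a chain with three hopping values. Their blocks of order $m$ have $2^{m+1}$ cells and carry one random bit each. The order therefore grows only as $\log N$, and the entropy per site tends to zero.

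Here we ask how large the order can be when there are just two strengths and neither can be tuned. We show that it grows as a power of $N$. It reaches $(N/\log N)^{1/3}$ for all strengths, and $(N/\log N)^{1/2}$ in arithmetic cases (Theorem 1). We also prove square-root upper bounds (Theorem 2); we know of no earlier bound of this kind. The model for both theorems is the problem of a multiple root of a polynomial with coefficients $0,\pm1$. We borrow the box principle from Bloch and Pólya [8] and the use of harmonic measure from Borwein, Erdélyi and Kós [9], and adapt them to noncommuting transfer matrices.

Section 2 defines the order and proves the two theorems. Section 3 treats transport, and Section 4 summarizes what is settled and what remains open.

## 2. Hamiltonian Map Approach

### 2.1 Block Maps

Let $\epsilon_n\in\{a,b\}$, with real $a\ne b$. We treat together the Kronig-Penney (KP) and tight-binding (TB) equations

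$$-\phi''+\sum_n\epsilon_n\delta(x-n)\phi=E\phi,\qquad \phi_{n+1}+\phi_{n-1}+\epsilon_n\phi_n=E\phi_n .$$

Put $E=q^2$ and $s=\sin q/q$. The maps over one cell act on $(\phi(n),\phi'(n-0))$ and on $(\phi_n,\phi_{n-1})$ respectively:

$$M_\epsilon=\begin{pmatrix}\cos q&s\\-Es&\cos q\end{pmatrix}\begin{pmatrix}1&0\\ \epsilon&1\end{pmatrix},\qquad M_\epsilon=\begin{pmatrix}E-\epsilon&-1\\1&0\end{pmatrix}. \tag{1}$$

Their traces are $x_\epsilon=2\cos q+\epsilon s$ and $x_\epsilon=E-\epsilon$. For $s\neq0$, the substitution $\phi(n-1)=\cos q\,\phi(n)-s\phi'(n-0)$ brings the KP map to the TB form, with $x_\epsilon$ in the upper left corner. This substitution is analytic in $E$ and independent of $\epsilon$.

For a word $w=\epsilon_1\dots\epsilon_n$ let $M_w=M_{\epsilon_n}\cdots M_{\epsilon_1}$. For real $E$, let $H_w$ be the quadratic form that assigns to initial data the integral of $\phi^2$ over $w$ (the sum of $\phi_n^2$ for TB). Then

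$$H_{uv}=H_u+M_u^TH_vM_u,\qquad H_w\ge c_1I\quad\text{if } |w|\ge2, \tag{2}$$

where $c_1>0$ depends only on $a$, $b$ and a bound for $|E|$.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $G\in SL(2,\mathbb R)$ and $z\in\mathbb C$. By variation of constants, $Z=(M(E)G)^{-1}M(z)G$ evolves along the word according to $dZ=(z-E)J\,dh\,Z$. Here $dh\geq0$ has rank one and total mass $G^TH_wG$. For TB the evolution is a product of factors $I+(z-E)Jh_n$. Since $\|J\,dh\|=\operatorname{tr}dh$, we obtain

$$M_w^{-1}\partial_EM_w=JH_w,\qquad \|(M_w(E)G)^{-1}M_w(z)G\|\le e^{|z-E|\operatorname{tr}G^TH_wG}. \tag{3}$$

A *block model* is a family of at least two distinct words $w_\sigma$ of the same length $N\ge2$. The chain is built by choosing them independently, with positive probabilities. We write $T_\sigma=M_{w_\sigma}$ and $H_\sigma=H_{w_\sigma}$, and denote averages by $\langle\cdot\rangle$.

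An energy $E_0$ is a *resonance* if the matrices $T_\sigma(E_0)$ are simultaneously conjugate to rotations. This is the critical energy of [4] and the bounded motion of [3]. Throughout, $\delta=E-E_0$.

### 2.2 Nearly Resonant States

We first define the order and show that it governs the Lyapunov exponent $\gamma$ per block. The result is known for two lattice blocks under non-anomaly conditions [4], and for two equally likely blocks equal to the identity at $E_0$ [7]; see also [10]. An upper bound on the order must allow for every case, so we give a uniform proof.

Consider the linear map $\mathcal E:P\mapsto\langle T_\sigma^TPT_\sigma\rangle$ on symmetric matrices.

- If some $T_\sigma(E_0)\ne\pm I$, its eigenvalues at $E_0$ are $1$ and $\langle e^{\pm2i\eta_\sigma}\rangle\neq1$, where $\eta_\sigma$ are the rotation angles. The eigenvalue $1$ is simple and has a positive definite eigenvector.
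- If all $T_\sigma(E_0)=\pm I$, then by (3) the analytic family $(\mathcal E-1)/\delta$ equals $P\mapsto PJ\langle H_\sigma\rangle-\langle H_\sigma\rangle JP$ at $\delta=0$. This map has the simple eigenvalue $0$, with eigenvector $\langle H_\sigma\rangle>0$.

In both cases $\mathcal E$ has, near $E_0$, an analytic eigenvector $P(E)>0$ with $\det P=1$. Put $G=P^{-1/2}$ and $U_\sigma=G^{-1}T_\sigma G$. The $U_\sigma(E_0)$ are rotations, and

$$\langle U_\sigma^TU_\sigma\rangle=\lambda I \tag{4}$$

for a scalar $\lambda(E)$.

In the complex coordinate $\zeta=v_1-iv_2$ of the phase plane, $U_\sigma$ acts as

$$\zeta\mapsto\alpha_\sigma(\zeta+r_\sigma\bar\zeta),\qquad \alpha_\sigma=(1-|r_\sigma|^2)^{-1/2}e^{i\eta_\sigma},$$

with $r_\sigma(E_0)=0$. Equation (4) becomes

$$\langle|\alpha_\sigma|^2r_\sigma\rangle=0,\qquad \lambda=\langle|\alpha_\sigma|^2(1+|r_\sigma|^2)\rangle . \tag{5}$$

By (3),

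$$\eta_\sigma'(E_0)=\tau_\sigma:=\tfrac12\operatorname{tr}\big(G^TH_\sigma G\big)\big|_{E_0}>0 .$$

The derivative of $G$ does not contribute, because rotations commute with $J$. The number $\tau_\sigma$ is the dwell time of a travelling wave in the block. We put $\tau=\max_\sigma\tau_\sigma$.

The *order* $m$ of the resonance is the smallest order of vanishing of the $r_\sigma$ at $E_0$. It is finite. Otherwise the $T_\sigma$ would commute at all energies, which Eq. (15) below excludes. We shall use two consequences of the definition:

$$T_\sigma-T_{\sigma'}=O(\delta^k)\ \text{ for all }\sigma,\sigma'\quad\Longrightarrow\quad m\ge k, \tag{6}$$

$$T_\sigma T_{\sigma'}-T_{\sigma'}T_\sigma=O(\delta^m). \tag{7}$$

The first holds because the $r_\sigma$ then agree up to $O(\delta^k)$, while their weighted mean vanishes by (5). The second holds because each $U_\sigma$ is a rotation up to $O(\delta^m)$.

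Put $\rho=|\delta|^m$ and $\Gamma=\frac12\langle|r_\sigma|^2\rangle$. Then $\Gamma=\Gamma_0\delta^{2m}(1+O(\delta))$ with $\Gamma_0>0$, and $\langle r_\sigma\rangle=O(\rho^3)$ by (5). If one block takes $\zeta=Re^{i\theta}$ to $R'e^{i\theta'}$, then for fixed real $p$

$$\langle(R'/R)^p\rangle=1+\tfrac12p(p+2)\Gamma+\tfrac14p(p-2)\operatorname{Re}\big(\langle r_\sigma^2\rangle e^{-4i\theta}\big)+O(\rho^3).$$

To remove the oscillating term, set

$$D=1-\langle e^{-4i\eta_\sigma}\rangle,\qquad \kappa=\frac{p(p-2)\langle r_\sigma^2\rangle}{4D},\qquad \chi(\theta)=1+\operatorname{Re}(\kappa e^{-4i\theta}).$$

Either $D(E_0)\ne0$, or all $e^{4i\eta_\sigma(E_0)}$ equal $1$ and $D=4i\langle\tau_\sigma\rangle\delta+O(\delta^2)$. In both cases $|D|\ge c|\delta|$ and $|e^{-4i\eta_\sigma}-1|\le C|D|$ for small $\delta$. In particular $\chi=1+O(\delta)$.

Now $(R'/R)^pe^{-4i\theta'}$ equals $e^{-4i(\theta+\eta_\sigma)}$ times a factor of the form $1+(\text{terms linear in }r_\sigma,\bar r_\sigma)+O(\rho^2)$. After averaging and multiplying by $\kappa$, the corrections are

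$$O\big(|\kappa|(\rho|D|+\rho^2)\big)=O(\rho^3).$$

Hence, uniformly in $\theta$,

$$\langle(R'/R)^p\chi(\theta')\rangle=\big(1+\tfrac12p(p+2)\Gamma+O(\rho^3)\big)\chi(\theta).$$

For a product $F_L$ of $L$ independent matrices $U_\sigma$ and any unit vector $e$, iteration gives

$$\langle|F_Le|^p\rangle=(1+O(\delta))\exp\Big(L\big[\tfrac12p(p+2)\Gamma+O(\rho^3)\big]\Big). \tag{8}$$

Apply Jensen's inequality to the two basis vectors. It bounds $\gamma$ by $\frac12(p+2)\Gamma+O(\rho^3)$, from above for $p>0$ and from below for $p<0$. Letting first $\delta\to0$ and then $p\to0$, we find at every resonance

$$\gamma(E)=\Gamma_0\,\delta^{2m}(1+o(1)). \tag{9}$$

### 2.3 Resonances of High Order

Call $E_0$ *admissible* if some word $W$ containing both letters satisfies

$$\operatorname{tr}M_W(E_0)=2\cos(\pi j/n),\qquad 0<j<n, \tag{10}$$

with integers $j,n$. Such energies are dense in every band of the periodic chain $W^\infty$. Any binary chain is a strong resolvent limit of these periodic chains. Hence every open interval that meets the spectrum of some binary chain contains an admissible energy.

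Let $\tilde W\ne W$ be the cyclic shift of $W$ by one letter, and put $A=W^n$, $B=\tilde W^n$. The matrices $M_A$ and $M_B$ are conjugate at all energies, and both equal $(-1)^jI$ at $E_0$. We write

$$(-1)^jM_A=I+X,\qquad (-1)^jM_B=I+Y,\qquad X,Y=O(\delta).$$

The simplest example is $A=abab$, $B=baba$, for which (10) reads $x_ax_b=2$. This equation has two real solutions for TB. For KP it has at least two in every sufficiently high zone $k\pi<q<(k+1)\pi$.

Our blocks will be words of $\ell$ letters $A,B$. There are $2^\ell$ of them, all distinct and of length $N=n|W|\ell$. At $E_0$ they all have the matrix $(-1)^{j\ell}I$, so $E_0$ is a resonance for any subfamily. By (6), it suffices to find many whose matrices agree up to $O(\delta^m)$.

**Arbitrary strengths.** Put $f=\operatorname{tr}X=\operatorname{tr}Y$ and $g=\operatorname{tr}XY-f^2$. From $\det(I+X)=1$ we get $f=-\det X$, so both $f$ and $g$ are $O(\delta^2)$. The Cayley-Hamilton identity and its polarization give

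$$X^2=f(I+X),\qquad Y^2=f(I+Y),\qquad XY+YX=f(X+Y)+gI .$$

It follows that

$$X\cdot XY=fY+fXY,\qquad Y\cdot XY=f^2I-fX+(f^2+g)Y .$$

Left multiplication by $X$ or $Y$ therefore turns each of $I,X,Y,XY$ into a sum of at most four terms $\pm f^ig^k\mathbf e$, with $\mathbf e\in\{I,X,Y,XY\}$. A monomial of degree $d$ in $X,Y$ reduces in this way to a sum of at most $4^d$ such terms. The reduction does not depend on the chain, the strengths or the energy.

Expand a product of $\ell$ factors $I+X$ or $I+Y$. It contains at most $\ell^d$ monomials of degree $d$. Discard those with $d\ge m$, reduce the others, and discard the terms with $2(i+k)\ge m$. Everything discarded is $O(\delta^m)$.

What remains is described by at most $4m^2$ integer coefficients. Each has modulus at most $\sum_{d<m}(4\ell)^d$, and so takes at most $(4\ell)^m$ values. The $2^\ell$ blocks thus fall into at most

$$(4\ell)^{4m^3} \tag{11}$$

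classes, and within a class the matrices agree up to $O(\delta^m)$. Take $\ell=\lceil K m^3\log 2m\rceil$ with a large absolute constant $K$. Then (11) is at most $2^{\ell/2}$, so some class contains at least $2^{\ell/2}$ blocks.

**Arithmetic cases.** Suppose that $a,b$ are algebraic numbers, and for KP suppose also that $E_0=0$. For TB, Eq. (10) makes $E_0$ algebraic. In either case the Taylor coefficients of $X$ and $Y$ at $E_0$ lie in the number field $\mathbb K=\mathbb Q(a,b,E_0)$.

There is an integer $\Delta\geq1$ such that the $d$-th coefficients of $X$ and $Y$, multiplied by $\Delta^d(3d)!$, have entries that are algebraic integers. For TB this is clear, since $X$ and $Y$ are polynomials. For KP it follows from the power series of $\cos q$ and $s$ in $E$, because $\prod(2d_i+1)!$ divides $(3\sum d_i)!$. The same integrality then holds for any product of factors $I+X$, $I+Y$, since their constant terms are $I$.

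Under each embedding of $\mathbb K$ in $\mathbb C$, the series $X$ and $Y$ become entire functions vanishing at $\delta=0$. A product of $\ell$ factors is therefore bounded on $|\delta|=1/\ell$ by a constant independent of $\ell$. By Cauchy's estimate, all conjugates of its $d$-th coefficient are at most $C\ell^d$.

So, after multiplication by $\Delta^m(3m)!$, the coefficients with $d<m$ consist of $4m$ algebraic integers whose conjugates are at most $\Omega=C(\Delta\ell)^m(3m)!$. The integers of $\mathbb K$ form a lattice, so each of these has at most $(C\Omega)^{[\mathbb K:\mathbb Q]}$ possible values. The number of classes is at most

$$\exp\big(Cm^2\log(2m\ell)\big). \tag{12}$$

This is at most $2^{\ell/2}$ for $\ell=\lceil K'm^2\log2m\rceil$, with $K'$ depending on $a,b,E_0,W$.

**Dwell time.** In both constructions the partial products inside a block are bounded at $E_0$, uniformly in $\ell$. By (2), $cN\,I\le H_\sigma\le CN\,I$. Since $P(E_0)$ is proportional to $\langle H_\sigma\rangle$, the matrix $G(E_0)$ is bounded, and $cN\le\tau\le CN$. We have proved the following.

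**Theorem 1.** *Let $a\ne b$, and let $E_0$ be admissible. For every $m\geq1$ there is a block model for which $E_0$ is a resonance of order at least $m$, with*

$$N\le Cm^3\log2m .$$

*If $a,b$ are algebraic, and $E_0=0$ in the KP case, one can take*

$$N\le Cm^2\log2m .$$

*In both cases there are at least $e^{cN}$ blocks, and $cN\le\tau\le CN$. The constants $c,C>0$ do not depend on $m$.*

With $A=abab$ and $B=baba$ the first family is universal. The same blocks work in both chains, for all strengths, and at all solutions of $x_ax_b=2$ simultaneously. With equal probabilities they have entropy at least $\frac18\log2$ per site.

For TB, the second statement covers every pair of distinct rational strengths, at a dense set of energies. For KP it covers a dense set of strengths in the region $0<(2+a)(2+b)<4$, as one sees by taking $W=ab$. An example is $a=0$, $b=-1$.

### 2.4 Limits on the Order

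Let $E_0$ be a resonance of order $m$ of any block model, and take two of its blocks $w_0\ne w_1$. Write

$$w_0w_1=uv,\qquad w_1w_0=uv',$$

where $v$ and $v'$ begin with different letters. These two words contain the same letters with the same multiplicities. Their common length $n$ therefore satisfies $2\le n\le2N$. By (7), the entire function $S=M_{v'}^{-1}M_v$ satisfies

$$S(z)-I=O\big((z-E_0)^m\big). \tag{13}$$

**Bound by the dwell time.** In this argument the constants depend only on $a$, $b$ and a bound for $|E_0|$. We write $G=G(E_0)$.

The blocks act as rotations in this frame, so (2) gives $\operatorname{tr}G^TH_wG\le4\tau$ for $w=uv$, $uv'$ and $u$. It also gives

$$c_1\|M_u(E_0)G\|^2\le\operatorname{tr}\big(G^TM_u^TH_vM_uG\big)\le4\tau .$$

In particular $\tau\ge c_1/4$. Now write

$$S=(M_uG)\,\big(G^{-1}M_{uv'}G\big)^{-1}\big(G^{-1}M_{uv}G\big)\,(M_uG)^{-1}.$$

A $2\times2$ matrix of determinant one has the same norm as its inverse. Applying (3) to the four factors yields $\|S(z)-I\|\le C\tau e^{16\tau|z-E_0|}$. By (13) and the Schwarz lemma on the disc of radius $m/(16\tau)$,

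$$\|S(z)-I\|\le C\tau e^{-m}\qquad\text{for }|z-E_0|\le\frac{m}{120\tau}. \tag{14}$$

We now show that $S$ cannot be this close to $I$ on a long interval. Let $\mu_v(z)$ be the ratio of the second to the first component of $y=M_v(z)^{-1}(1,i)^T$. Green's identity gives $\operatorname{Im}\mu_v>0$ for $\operatorname{Im}z\ge0$. Hence

$$\Phi=\frac{\mu_v-i}{\mu_v+i}-\frac{\mu_{v'}-i}{\mu_{v'}+i}$$

is analytic and bounded by $2$ in the closed upper half-plane. The vector corresponding to $v'$ is $Sy$. Since $|\mu+i|^2\ge1+|\mu|^2$ when $\operatorname{Im}\mu\geq0$,

$$|\Phi|\le\frac{2|\det(y,Sy)|}{|y|\,|Sy|}\le2\|S-I\| .$$

On the other hand, let $z=i\Lambda$, and let $\epsilon_1$ be the first letter of $v$. Then $\mu_v+\epsilon_1$ lies in a disc that is independent of $v$ and whose diameter tends to zero as $\Lambda\to\infty$.

- For KP, this is the Weyl disc of one free cell. Its radius is $\big(2\Lambda\int_0^1|\sin(qx)/q|^2dx\big)^{-1}$.
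- For TB, $\mu_v+\epsilon_1=z-1/\mu_{\tilde v}$, where $\tilde v$ is $v$ without its first letter. Here $\operatorname{Im}\mu_{\tilde v}\ge\Lambda$.

Fix $\Lambda$ so that the diameter is at most $|a-b|/2$. Then $\mu_v$ and $\mu_{v'}$ are bounded and differ by at least $|a-b|/2$. Consequently

$$|\Phi(i\Lambda)|\ge c_2(a,b)>0. \tag{15}$$

This estimate makes no use of (13), and it shows that $S\not\equiv I$.

The real interval in (14) has harmonic measure $\omega\ge c\min(1,m/\tau)$ as seen from $i\Lambda$. The two-constants theorem, applied to $\Phi/2$, gives

$$\omega\,\big(m-\log C\tau\big)\le\log(2/c_2).$$

So either $m\le2\log C\tau$, or $m\min(1,m/\tau)\le C$. Since $\tau\ge c_1/4$, both alternatives imply $m\le C\sqrt\tau$.

**Bound by the block length.** We use the TB form of the map and treat $x=x_a$, $y=x_b$ as independent variables. Let $x_1,\dots,x_n\in\{x,y\}$ be the values along $v$, and define polynomials by

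$$\psi_{n+1}=0,\qquad\psi_n=1,\qquad\psi_{i-1}=x_i\psi_i-\psi_{i+1}.$$

Define $x_i'$ and $\psi_i'$ in the same way from $v'$. Telescoping the Wronskian gives

$$\psi_0\psi_1'-\psi_0'\psi_1=(x-y)\,\Pi(x,y),\qquad \Pi=\sum_{i=1}^ne_i\psi_i\psi_i' ,$$

where $e_i=(x_i-x_i')/(x-y)\in\{0,\pm1\}$. Moreover $e_1\ne0$ and $\sum e_i=0$.

We have $(\psi_1,\psi_0)^T=M_v^{-1}(0,1)^T$, and likewise for $v'$. Equation (13) therefore implies

$$\Pi\big(x_a(E),x_b(E)\big)=O(\delta^m), \tag{16}$$

provided that $s(E_0)\ne0$ in the KP case.

Let $Q$ be an irreducible real factor of $\Pi$, of multiplicity $\nu$. The top-degree part of $\Pi$ comes from $i=1$ and is a monomial. The top-degree part of $Q$ is then a monomial as well, so $Q(x,x)$ is not constant. Hence $\Pi(x,x)$ has a complex root of multiplicity at least $\nu$.

On the diagonal put $x=y=\beta+\beta^{-1}$ and $\xi=\beta^2$. Then $\psi_i=\psi_i'=(\beta^k-\beta^{-k})/(\beta-\beta^{-1})$ with $k=n+1-i$. Using $\sum e_i=0$, we get

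$$\xi^n(\beta-\beta^{-1})^2\,\Pi(x,x)=\sum_{k=1}^ne_{n+1-k}\big(\xi^{n+k}+\xi^{n-k}\big). \tag{17}$$

This polynomial has degree $2n$, coefficients in $\{0,\pm1\}$ and constant term $\pm1$. Choosing $|\beta|\le1$, we see that it has a root $\xi_0$ of multiplicity at least $\nu$ with $0<|\xi_0|\le1$.

We now use a theorem of Borwein, Erdélyi and Kós [9]. It states that a complex polynomial $\sum_{k\le d}a_k\xi^k$ with $|a_0|=1$ and all $|a_k|\le1$ has a zero at $1$ of multiplicity at most $C\sqrt d$, where $C$ is absolute. Applied to (17) after the substitution $\xi\to\xi_0\xi$, it gives $\nu\le C\sqrt N$.

Let $\Pi_0$ be the product of the distinct irreducible factors of $\Pi$. The curve $\Pi_0=0$ has finitely many singular points. The map $(E,a,b)\mapsto(x_a,x_b)$ is a submersion, provided $s\ne0$ for KP. By the parametric transversality theorem, for almost every $(a,b)$ the curve $E\mapsto(x_a,x_b)$ avoids the singular points and crosses the rest of $\Pi_0=0$ transversally. Along this curve $\Pi_0$ has only simple zeros, so (16) gives $m\le\max\nu\le C\sqrt N$.

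There are countably many pairs of blocks, so a single null set of strengths serves for all of them. Finally, at the KP energies with $s=0$, a block has the matrix $\pm\left(\begin{smallmatrix}1&0\\ \sum\epsilon_i&1\end{smallmatrix}\right)$. A resonance then requires $\sum\epsilon_i=0$, which excludes only countably many lines in the $(a,b)$ plane. This proves the following.

**Theorem 2.** *(i) For all $a\ne b$, every resonance of every block model satisfies $m\le C\sqrt\tau$. The constant depends only on $a$, $b$ and a bound for $|E_0|$.*

*(ii) For Lebesgue almost every $(a,b)$, every resonance of every block model satisfies $m\le C\sqrt N$, with an absolute constant.*

In the arithmetic cases, Theorem 1 provides resonances with $m\ge c\sqrt{\tau/\log\tau}$ and arbitrarily large $\tau$. The exponent $1/2$ in (i) is therefore optimal.

## 3. Transport Properties

We fix a block model with a resonance of order $m$. In this section the constants may depend on the model.

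Attach a sample of $L$ blocks to perfect leads that have $E_0$ in the interior of a band. As shown in [3], the transmission coefficient is $\mathcal T_L=4/(\|F\|_{HS}^2+2)$, where $F$ is the total map in the phase-plane coordinates of the leads. These coordinates differ from those of Section 2.2 by a bounded transformation. Hence $\mathcal T_L$ is comparable to $\|F_L\|^{-2}$.

Jensen's inequality and (8) with $p=2$ give a lower bound on $\langle\mathcal T_L\rangle$. The inequality $\|F_L\|^{-2}\le|F_Le|^{-1}$ and (8) with $p=-1$ give an upper bound. For $|\delta|\le\delta_0$ and small $\delta_0$, the result is

$$c\,e^{-CL\delta^{2m}}\le\langle\mathcal T_L(E)\rangle\le C\,e^{-cL\delta^{2m}} .$$

The conductance carried by the resonance is therefore

$$c\,L^{-1/(2m)}\le\int_{|\delta|\le\delta_0}\langle\mathcal T_L(E)\rangle\,dE\le C\,L^{-1/(2m)} . \tag{18}$$

For wave packets we follow the resolvent method of [4, 11, 12]. Let $\mathcal H$ be the Hamiltonian. For TB, take the initial state $\psi$ concentrated at the origin. For KP, take $\psi\in L^2$ supported in $(0,1)$ and not orthogonal to all solutions at $E_0$. For $p>0$, Parseval's identity gives

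$$\mathcal M_p(t):=\frac2t\int_0^\infty e^{-2t'/t}\big\||x|^{p/2}e^{-it'\mathcal H}\psi\big\|^2dt'=\frac1{\pi t}\int\big\||x|^{p/2}u_E\big\|^2dE ,$$

where $u_E=(\mathcal H-E-i/t)^{-1}\psi$.

Let $t$ be large, $L=\lceil t\rceil$ and $|\delta|\le L^{-1/(2m)}$. Start the products $F_k$ at $L$ blocks to the left of the origin. By (4), $\lambda^{-k}\|F_k\|_{HS}^2$ is a martingale, and by (5), $\lambda^{2L}\le C$. Doob's inequality shows that, with probability at least $1/2$, all $F_k$ with $k\le2L$ are bounded by a constant.

On this event all transfer matrices within these $2L$ blocks are bounded at $E$. By (3) they are also bounded at $E+i/t$.

The Cauchy data of $u_E$ are bounded below on at least one side of the support of $\psi$. For KP this follows from Green's formula

$$\int_0^1\psi\phi=[u_E\phi'-u_E'\phi]_{+0}^{1-0},$$

with $\phi$ a suitable solution at energy $E+i/t$. For TB it follows from the equation at the origin. On that side the data stay bounded below over $L-1$ blocks, so $\||x|^{p/2}u_E\|^2\ge ct^{p+1}$. Averaging and integrating over the window gives

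$$\langle\mathcal M_p(t)\rangle\ge c\,t^{\,p-1/(2m)} . \tag{19}$$

For $m=1$, Eqs. (18) and (19) reproduce the powers $L^{-1/2}$ and $t^{3/2}$ of the random dimer. The recursive blocks of [7] reduce the exponent $1/(2m)$ to the order of $1/\log N$. The blocks of Theorem 1 reduce it to $O((\log N/N)^{1/3})$ for all strengths, and to $O((\log N/N)^{1/2})$ in the arithmetic cases. By Theorem 2, for almost all strengths no resonance can make the exponent in (18) smaller than $c/\sqrt N$.

## 4. Conclusions

Two fixed scatterer strengths suffice to produce resonances of any order, in any energy window that meets the spectrum of a binary chain. The required block length is polynomial in the order, and the entropy per site need not decrease as the order grows. The dwell time sets a universal limit $m\le C\sqrt\tau$. In the arithmetic cases this limit is attained up to a factor $\sqrt{\log\tau}$.

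The blocks are obtained by counting, and we have no efficient rule for listing them. For the exceptional null set of strengths, our upper bound is in terms of $\tau$ only.

For almost all strengths we have placed the shortest block length for order $m$ between $cm^2$ and $Cm^3\log 2m$, but we have not determined its exponent. Words in $A,B$ with the same numbers of subsequences of each type of length below $m$ have matrices that agree up to $O(\delta^m)$. Raising the exponent $2$ would therefore also improve the square-root bound of Krasikov and Roditty [13] for reconstructing a word from its subsequences.
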